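\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\widetilde{A}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\DeclareMathOperator{\Int}{Int}

\title[The $L_p$ centro-section Minkowski problem]{The $L_{p}$ centro-section Minkowski problem\\ without symmetry for $p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $L_p$ Minkowski problem for centro-section measures, which include the affine dual curvature measures, is studied for data that need not be even. For $0<p<1$ and index $q>p$, the discrete problem is solved completely and existence is proved for general measures. Existence theorems are also given for $p\le0$.
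\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^n$ with $n\ge2$. Let $\K$ be the class of compact convex sets with non-empty interior that contain the origin $o$, possibly on their boundary. For $K\in\K$, let $h_K$ be the support function, and let $\nu_K$ be the outer unit normal on the set $\partial'K$ of boundary points at which it is unique. A Borel set $\omega\subset\Sn$ determines the cone
$$
C_K(\omega)=\{tx:\ 0<t\le1,\ x\in\partial'K,\ \nu_K(x)\in\omega,\ x\cdot\nu_K(x)>0\}.
$$
Fix $m\in\{1,\dots,n-1\}$ and $q>0$. Write $d\xi$ for the Haar probability measure on the Grassmannian $G(n,m)$, and $|\cdot|$ for volume in $\xi$. Put
$$
\Psi(K)=\int_{G(n,m)}|K\cap\xi|^q\,d\xi,\qquad
\A(K,\omega)=m\int_{G(n,m)}|K\cap\xi|^{q-1}\,|C_K(\omega)\cap\xi|\,d\xi,
$$
where the last integrand is $0$ if $|K\cap\xi|=0$. The measure $\A(K,\cdot)$ is the \emph{centro-section measure} of Cai, Leng, Wu and Xi \cite{CLWX2}. It arises as the first variation of $\Psi$.

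For $q=1$, this measure is a multiple of the $m$th dual curvature measure of Huang, Lutwak, Yang and Zhang \cite{HLYZ}. For $q=n$, the functional $\Psi$ is $SL(n)$ invariant \cite{GRI}. It is then essentially Lutwak's dual affine quermassintegral, and for $m=n-1$ the volume of the intersection body. In this case $\A(K,\cdot)$ is the \emph{affine dual curvature measure} of \cite{CLWX1}.

In the manner of Lutwak's $L_p$ theory \cite{LUT}, the \emph{$L_p$ centro-section measure} is defined by $d\A_p(K,\cdot)=h_K^{-p}\,d\A(K,\cdot)$; see \cite{LW,BLY}. Neither measure charges the set $\{h_K=0\}$.\\

\noindent\textbf{$L_p$ centro-section Minkowski problem:} Given $p$, $m$ and $q$, which finite Borel measures $\mu$ on $\Sn$ are of the form $\A_p(K,\cdot)$ with $K\in\K$?\\

If $\mu$ has a density $f$, this is the non-local Monge--Amp\`ere equation
$$
h^{1-p}\,|Dh|^{m-n}\,\mathcal R_m^*\big(|K\cap\cdot\,|^{q-1}\big)\Big(\frac{Dh}{|Dh|}\Big)\det(\nabla^2h+hI)=f
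$$
for $h=h_K$. Here $Dh$ is the Euclidean gradient and $\mathcal R_m^*$ is the dual Radon transform.

Even measures were treated for $p=0$ in \cite{CLWX1,CLWX2}, and for $q=n$, $p\ge0$ by Lin and Wu \cite{LW}. Without symmetry, the range $p>1$ was studied in \cite{LW} for $q=n$, and by B\"or\"oczky, Liu and You \cite{BLY} for general $q$. Jin and Zhang \cite{JZ} recently treated non-even measures in the case $p=0$, $q=n$, $m>1$. Monahan \cite{MON} gave a topological method for the discrete dual Minkowski problem, which is meant to apply to other discrete problems too. We know of no existence theorem for general non-even measures when $0<p<1$ or $p<0$, even for $q=n$.

The corresponding questions for the $L_p$ surface area measure are much better understood. Zhu solved the discrete problem for $0<p<1$ in \cite{Z1}, and for $p=0$ and normals in general position in \cite{Z2}. Chen, Li and Zhu \cite{CLZ1,CLZ2} passed to general measures. The range $-n<p<0$ was treated by Chou and Wang \cite{CW} and by Bianchi, B\"or\"oczky, Colesanti and Yang \cite{BBCY}. In these works one maximizes over the position of the origin and then minimizes over bodies of unit volume. This yields a critical point because volume is translation invariant. The functional $\Psi$ is not.

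Our main result is the following. All measures are assumed to be finite and non-zero, and a discrete measure is one with finite support.\\

\noindent\textbf{Theorem A.} \emph{Let $0<p<\min\{1,q\}$. A discrete measure on $\Sn$ is the $L_p$ centro-section measure of a polytope with the origin in its interior if and only if it is not concentrated on a closed hemisphere. Every Borel measure that is not concentrated on a closed hemisphere is the $L_p$ centro-section measure of some $K\in\K$.}\\

For $q\ge1$ this covers all of $0<p<1$. If also $m\ge2$, the statement about polytopes is false at $p=1$ (Theorem \ref{T:p1}), although for $q=n$ it holds again when $p>1$, $p\neq mn$ \cite{LW}.

For $p\le0$ and $q>n-1$ we use the weights
\begin{equation}\label{E:theta}
\theta_1=\dots=\theta_{n-m}=\frac1q,\qquad \theta_{n-m+1}=\dots=\theta_n=\frac{q-n+m}{mq}.
\end{equation}
They are positive and sum to $1$. Put $\Theta_j=\theta_1+\dots+\theta_j$ and $b_*=1/\max_i\theta_i$.\\

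\noindent\textbf{Theorem B.} \emph{In each of the following cases, $\mu=\A_p(K,\cdot)$ for some $K\in\K$.}
\begin{enumerate}
\item[(i)] \emph{$p=0$, $q>n-1$, and $\mu(E\cap\Sn)<\Theta_{\dim E}\,\mu(\Sn)$ for all subspaces $E$ with $0<\dim E<n$.}
\item[(ii)] \emph{$q>n-1$, $-b_*<p<0$, and $\mu$ has a density in $L^r(\Sn)$ for some $r>b_*/(b_*+p)$.}
\item[(iii)] \emph{$p\le0$, $q>0$, $\mu$ is discrete and not concentrated on a closed hemisphere, and any $n$ vectors in its support are linearly independent. Here $K$ is a polytope with $o\in\Int K$.}
\end{enumerate}
\medskip

For $q=n$ we have $\Theta_j=j/n$ and $b_*=n$. Thus the two theorems give non-even solutions of the $L_p$ affine dual Minkowski problem throughout $-n<p<1$. We claim no priority for (i) in the case considered in \cite{JZ}. The conditions of Theorem B are only shown to be sufficient. We do not treat $q\le p<1$, or non-discrete measures with $p\le0$ and $q\le n-1$.

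The proof deforms all translates of one polytope at once and uses Brouwer's theorem to find a translate that keeps the origin away from the boundary. This is a form of Wa\.zewski's retraction principle \cite{WAZ}. Initial data for a Minkowski problem were also selected topologically by Guang, Li and Wang \cite{GLW}. The geometric input is an upper bound for the centro-section measure of the directions in which $h_K$ is small.

Section 2 contains the basic properties of $\Psi$ and $\A$. In Section 3 we construct critical points of a class of functionals, together with an energy bound. Theorem A is deduced in Section 4 and Theorem B in Section 5.

\section{Preliminaries}

Standard facts about convex bodies can be found in \cite{SCH}. We write $B^n$ for the unit ball, $\sigma$ for the uniform probability measure on $\Sn$, and
$$
w_K(u)=h_K(u)+h_K(-u)
$$
for the width of $K$. If the centroid of $K$ is $o$, then $h_K\ge w_K/(n+1)$. Convergence of convex sets is in the Hausdorff metric. The letters $c$ and $C$ denote positive constants that may change from line to line.

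By polar coordinates, every Borel set $Z\subset\R^n$ satisfies
\begin{equation}\label{E:polar}
\int_{G(n,m)}|Z\cap\xi|\,d\xi=c_{n,m}\int_Z|y|^{m-n}\,dy.
\end{equation}
In particular, a null set meets almost every $\xi$ in a null set. The substitution $y=tx$ gives
\begin{equation}\label{E:cone}
\int_{G(n,m)}|C_K(\omega)\cap\xi|\,d\xi=\frac{c_{n,m}}m\int_{\nu_K^{-1}(\omega)}(x\cdot\nu_K(x))\,|x|^{m-n}\,d\Hn(x).
\end{equation}
Since $K\setminus C_K(\Sn)$ is a null set, $\A(K,\Sn)=m\Psi(K)>0$. Hence
$$
\Ab(K,\cdot)=\frac{\A(K,\cdot)}{m\Psi(K)}
$$
is a probability measure. It does not change when $K$ is dilated, while $\A_p(\lambda K,\cdot)=\lambda^{mq-p}\A_p(K,\cdot)$. In Theorems A and B we have $p<mq$. So it suffices to consider probability measures and to solve the problem up to a positive factor.

The next two lemmas are essentially known; compare \cite{CLWX1,LW,BLY}. We include short proofs.

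\begin{lemma}\label{L:cont}
Suppose $K_j\in\K$ converge to a compact convex set $K$. If $K\in\K$, then $\Psi(K_j)\to\Psi(K)$ and $\A(K_j,\cdot)\to\A(K,\cdot)$ weakly. Otherwise $\Psi(K_j)\to0$. Consequently, the inradius is bounded away from $0$ on any bounded subfamily of $\K$ on which $\Psi$ is bounded away from $0$.
\end{lemma}
\begin{proof}
We have $1_{K_j}\to1_K$ almost everywhere. By \eqref{E:polar}, $|K_j\cap\xi|\to|K\cap\xi|$ for almost every $\xi$. This proves the statements about $\Psi$. The last statement follows by the Blaschke selection theorem.

Let $K\in\K$. For almost every $y\in\Int K$, the ray from $o$ through $y$ leaves $K$ at a point $x\in\partial'K$. Put $\alpha_K(y)=\nu_K(x)$. For continuous $g$,
$$
\int g\,d\A(K,\cdot)=m\int_{G(n,m)}|K\cap\xi|^{q-1}\int_{K\cap\xi}g(\alpha_K(y))\,dy\,d\xi .
$$
The points where the same ray leaves $K_j$ converge to $x$, so their outer normals converge to $\nu_K(x)$. Hence $1_{K_j}\,g\circ\alpha_{K_j}\to1_K\,g\circ\alpha_K$ almost everywhere, and therefore almost everywhere in almost every $\xi$. For $K_j$, the outer integrand is at most $\|g\|_\infty|K_j\cap\xi|^q$ in absolute value. This bound also handles those $\xi$ with $|K\cap\xi|=0$. Dominated convergence finishes the proof.
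\end{proof}

Let $u_1,\dots,u_N$ be distinct unit vectors, not all in one closed hemisphere. For $s\in\R^N$ put
$$
P(s)=\{x:\ x\cdot u_i\le s_i\text{ for }i=1,\dots,N\}.
$$
This polytope depends continuously on $s\in(0,\infty)^N$, and $h_{P(s)}(u_i)\le s_i$.

\begin{lemma}\label{L:var}
The function $s\mapsto\Psi(P(s))$ is $C^1$ on $(0,\infty)^N$, and
$$
s_i\,\partial_i\Psi(P(s))=q\,\A(P(s),\{u_i\}).
$$
\end{lemma}
\begin{proof}
Fix $s$. For almost every $\xi$, the vectors $u_j/s_j$ have distinct non-zero projections onto $\xi$. The formula for the derivative of the volume of a polytope then gives, for almost every $\xi$,
$$
s_i\,\partial_i|P(s)\cap\xi|=m\,|C_{P(s)}(\{u_i\})\cap\xi|.
$$
By monotonicity and homogeneity, $\log|P(s)\cap\xi|$ is Lipschitz in $(\log s_1,\dots,\log s_N)$, uniformly in $\xi$. So we may differentiate under the integral sign. The partial derivatives are continuous by Lemma \ref{L:cont}.
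\end{proof}

\section{A variational problem related to the $L_p$ centro-section Minkowski problem}

Call a continuous function $\varphi:[0,\infty)\to\R$ \emph{admissible} if it is $C^1$ on $(0,\infty)$, tends to $\infty$ at $\infty$, and there is a $\gamma\in(0,\min\{1,q\})$ for which $t^{1-\gamma}\varphi'(t)$ extends to a positive continuous function on $[0,\infty)$. We write
$$
\psi(t)=t\varphi'(t),\qquad\psi(0)=0.
$$
Thus $\psi(t)$ is comparable to $t^\gamma$ on bounded intervals. In this section we find critical points of $\int\varphi(h_K)\,d\mu$ under the constraint $\Psi(K)=1$.

We begin with the estimate for small values of $h_K$.

\begin{lemma}\label{L:layer}
Let $K\in\K$ with $K\subset RB^n$. If $0<a<1$ and $0<\beta<\min\{1,q\}$, then for all $t>0$
\begin{equation}\label{E:layer1}
\int_{G(n,m)}|C_K(\{h_K\le t\})\cap\xi|\,d\xi\le Ct^a,
\end{equation}
and
\begin{equation}\label{E:layer2}
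\int h_K^{-\beta}\,d\A(K,\cdot)\le C.
\end{equation}
The constants depend only on $n,m,q,a,\beta$ and $R$.
\end{lemma}
\begin{proof}
Surface area is monotone on convex sets, so $\Hn(\partial K\cap\rho B^n)\le C\rho^{n-1}$ for all $\rho>0$. Summing over dyadic shells, we get
\begin{equation}\label{E:shell}
\int_{\partial K}|x|^{-\ell}\,d\Hn(x)\le C(n,\ell,R)\qquad\text{for }\ell<n-1.
\end{equation}
If $h_K(\nu_K(x))\le t$, then $x\cdot\nu_K(x)\le t^a|x|^{1-a}$. Now \eqref{E:layer1} follows from \eqref{E:cone} and \eqref{E:shell} with $\ell=n-m-1+a$.

Put $Z=C_K(\{h_K\le t\})$. If $q\ge1$, then $|K\cap\xi|^{q-1}\le C$. If $q<1$, then $|K\cap\xi|^{q-1}|Z\cap\xi|\le|Z\cap\xi|^q$, and Jensen's inequality applies. In both cases,
$$
\A(K,\{h_K\le t\})\le Ct^{a\min\{1,q\}}.
$$
Choosing $a$ with $a\min\{1,q\}>\beta$ gives \eqref{E:layer2}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{L:poly}
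Let $\varphi$ be admissible. Let $\mu=\sum_{i=1}^N\alpha_i\delta_{u_i}$, with all $\alpha_i>0$, be a probability measure that is not concentrated on a closed hemisphere. Suppose $P(1,\dots,1)\subset RB^n$. Then there is a polytope $P$ with facet normals $u_1,\dots,u_N$ such that $o\in\Int P$, $\Psi(P)=1$, and
$$
\psi(h_P)\,\mu=\Lambda\,\Ab(P,\cdot),\qquad \int\varphi(h_P)\,d\mu\le\varphi(C_0).
$$
Here $\Lambda=\int\psi(h_P)\,d\mu$, and $C_0>0$ depends only on $n,m,q$ and $R$.
\end{lemma}
\begin{proof}
For $s\in(0,\infty)^N$ let $r=r(s)=\Psi(P(s))^{1/(mq)}$, and put
$$
J(s)=\sum_{i=1}^N\alpha_i\varphi(s_i/r),\qquad\Lambda(s)=\sum_{i=1}^N\alpha_i\psi(s_i/r).
$$
The function $J$ is homogeneous of degree $0$, and $J\ge\varphi(0)$. By Lemma \ref{L:var} it is $C^1$, with
\begin{equation}\label{E:grad}
s_i\,\partial_iJ(s)=\alpha_i\psi(s_i/r)-\Lambda(s)\,\Ab(P(s),\{u_i\}).
\end{equation}
At a critical point all the numbers $\Ab(P(s),\{u_i\})$ are positive. Hence each $u_i$ is a facet normal and $h_{P(s)}(u_i)=s_i$. It therefore suffices to find a critical point with $J(s)\le\varphi(C_0)$ and to take $P=P(s/r)$.

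\emph{Step 1. The initial family.} Let $Q=P(1,\dots,1)$. For $z\in\Int Q$ define $s(z)_i=1-z\cdot u_i$. Then $0<s(z)_i\le1+R$ and $|s(z)|\ge1$. Moreover $P(s(z))=Q-z$ contains the convex hull of $o$ and $B^n-z$. By Lemma \ref{L:cont}, the value of $\Psi$ on this hull has a positive minimum over $|z|\le R$. Hence
$$
J(s(z))\le\varphi(C_0)
$$
with $C_0=C_0(n,m,q,R)$. Let
$$
X=\{s\in(0,\infty)^N:\ |s|=1,\ J(s)\le\varphi(C_0)\},
$$
and write $s_{\min}=\min_is_i$. In the rest of the proof, constants may depend on $\mu$ and $\varphi$.

\emph{Step 2. Estimates on $X$.} Since $\varphi$ is bounded below and tends to $\infty$, the ratios $s_i/r$ are bounded on $X$. Since $|s|=1$ and $P(s)\subset Q$, it follows that $c\le r\le C$ and $\Lambda(s)\le C$ on $X$. By Lemma \ref{L:cont}, the inradius of $P(s)$ is bounded below on $X$.

Fix $\beta$ with $\gamma<\beta<\min\{1,q\}$. By \eqref{E:layer2} and $h_{P(s)}(u_i)\le s_i$, we have $\Ab(P(s),\{u_i\})\le Cs_i^\beta$. So \eqref{E:grad} gives $s_i\,\partial_iJ(s)\ge cs_i^\gamma-Cs_i^\beta$. Thus there is an $\varepsilon>0$ such that, for all $s\in X$,
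\begin{equation}\label{E:exit}
s_i\le2\varepsilon\quad\Longrightarrow\quad\partial_iJ(s)>0.
\end{equation}
If $P(s)$ has centroid $o$, then $s_i\ge w_{P(s)}(u_i)/(n+1)\ge c$ for all $i$. After decreasing $\varepsilon$, we also have for $s\in X$
\begin{equation}\label{E:centroid}
P(s)\text{ has centroid }o\quad\Longrightarrow\quad s_{\min}>2\varepsilon.
\end{equation}

\emph{Step 3. A descent map.} Suppose that $J$ has no critical point in $X$. Then $|\nabla J|\ge\delta>0$ on the compact set $X_\varepsilon=\{s\in X:s_{\min}\ge\varepsilon\}$. By continuity of $\nabla J$ there is a $\tau>0$ such that, for $s\in X_\varepsilon$ and $0\le t\le\tau$,
$$
s-t\nabla J(s)\in(0,\infty)^N,\qquad J(s-t\nabla J(s))\le J(s)-t\delta^2/2.
$$
Choose a continuous $\chi:X\to[0,1]$ that is $0$ where $s_{\min}\le\varepsilon$ and $1$ where $s_{\min}\ge2\varepsilon$. Define
$$
T(s)=\frac{s-\tau\chi(s)\nabla J(s)}{|s-\tau\chi(s)\nabla J(s)|}.
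$$
This is a continuous map from $X$ to $X$, with three properties.
\begin{enumerate}
\item[(a)] If $s_{\min}\le\varepsilon$, then $T(s)=s$.
\item[(b)] If $s_{\min}\ge2\varepsilon$, then $J(T(s))\le J(s)-\tau\delta^2/2$.
\item[(c)] If $s_{\min}<2\varepsilon$, then $T(s)_{\min}<2\varepsilon$.
\end{enumerate}
The first two are immediate. For (c), homogeneity gives $s\cdot\nabla J(s)=0$, so the denominator of $T(s)$ is at least $1$. By \eqref{E:exit}, $T(s)_i\le s_i$ whenever $s_i<2\varepsilon$.

\emph{Step 4. Choice of the translate.} Let $z_Q$ be the centroid of $Q$, and let $Q'=z_Q+\lambda(Q-z_Q)$ with $0<\lambda<1$. The map $g(z)=s(z)/|s(z)|$ sends $Q'$ continuously into $X$. If $\lambda$ is close to $1$, then $g(z)_{\min}\le\varepsilon$ on $\partial Q'$.

For $k\ge1$, let $F_k(z)$ be the centroid of $P(T^k(g(z)))$. The map $F_k$ is continuous on $Q'$. By (a),
$$
F_k(z)=\frac{z_Q-z}{|s(z)|}\qquad\text{for }z\in\partial Q'.
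$$
Brouwer's theorem gives a $z_k\in Q'$ with $F_k(z_k)=o$. By \eqref{E:centroid} and (c), we have $T^j(g(z_k))_{\min}\ge2\varepsilon$ for all $0\le j\le k$. Hence (b) yields
$$
\varphi(0)\le J(T^k(g(z_k)))\le\varphi(C_0)-k\tau\delta^2/2.
$$
This is impossible for large $k$. So $J$ has a critical point in $X$.
\end{proof}

The energy bound lets us pass to general measures.

\begin{lemma}\label{L:gen}
Let $\varphi$ be admissible, and let $\mu$ be a Borel probability measure that is not concentrated on a closed hemisphere. Then there is a $K\in\K$ with $\Psi(K)=1$ such that
$$
\mu(\{h_K=0\})=0,\qquad\psi(h_K)\,\mu=\Lambda\,\Ab(K,\cdot),\qquad\int\varphi(h_K)\,d\mu\le\varphi(C_0).
$$
Here $\Lambda=\int\psi(h_K)\,d\mu>0$, and $C_0$ depends only on $n,m$ and $q$.
\end{lemma}
\begin{proof}
Choose discrete probability measures $\mu_j\to\mu$ weakly, each of whose supports contains the $2n$ facet normals of a fixed cube. Lemma \ref{L:poly} applies with $R=\sqrt n$ and gives $P_j$ and $\Lambda_j$.

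The sequence $P_j$ is bounded. If not, then along a subsequence $\rho_jv_j\in P_j$, where $\rho_j\to\infty$ and $v_j\to v$ in $\Sn$. For some $\delta>0$, the open cap $U=\{u:u\cdot v>2\delta\}$ has $\mu(U)>0$. For large $j$ we have $\mu_j(U)\ge\mu(U)/2$ and $h_{P_j}\ge\delta\rho_j$ on $U$. This contradicts $\int\varphi(h_{P_j})\,d\mu_j\le\varphi(C_0)$.

Pass to a subsequence with $P_j\to K$. By Lemma \ref{L:cont}, $K\in\K$ and $\Psi(K)=1$. The functions $\varphi(h_{P_j})$ and $\psi(h_{P_j})$ converge uniformly. So $\Lambda_j\to\Lambda$, and the equation and the energy bound hold in the limit.

Finally, take $\gamma<\beta<\min\{1,q\}$. By \eqref{E:layer2},
$$
\mu_j(\{h_{P_j}\le t\})=\Lambda_j\int_{\{h_{P_j}\le t\}}\frac{d\Ab(P_j,\cdot)}{\psi(h_{P_j})}\le Ct^{\beta-\gamma}.
$$
The open set $\{h_K<t/2\}$ lies in $\{h_{P_j}\le t\}$ for large $j$, so its $\mu$-measure is at most $Ct^{\beta-\gamma}$. Letting $t\to0$ gives $\mu(\{h_K=0\})=0$, and hence $\Lambda>0$.
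\end{proof}

\section{The $L_p$ centro-section Minkowski problem ($0<p\le1$)}

We can now prove Theorem A.

\begin{theorem}
Let $0<p<\min\{1,q\}$. If $\mu$ is not concentrated on a closed hemisphere, then $\mu=\A_p(K,\cdot)$ for some $K\in\K$. If $\mu$ is also discrete, then $K$ can be taken to be a polytope with $o\in\Int K$. Conversely, the $L_p$ centro-section measure of such a polytope is discrete and not concentrated on a closed hemisphere.
\end{theorem}
\begin{proof}
We may assume $\mu(\Sn)=1$. The function $\varphi(t)=t^p/p$ is admissible, with $\psi(t)=t^p$. Apply Lemma \ref{L:poly} if $\mu$ is discrete, and Lemma \ref{L:gen} otherwise. We get $h_K^p\mu=\Lambda\Ab(K,\cdot)$ and $\mu(\{h_K=0\})=0$. Thus $\mu=(\Lambda/m)\A_p(K,\cdot)$, and a dilate of $K$ solves the problem.

For a polytope with the origin in its interior, the support of $\A_p$ is the set of facet normals, by \eqref{E:polar}. This set lies in no closed hemisphere.
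\end{proof}

The upper limit $p=1$ cannot be included.

\begin{theorem}\label{T:p1}
Let $m\ge2$ and $q\ge1$, and let $u_1,\dots,u_{n+1}$ be the facet normals of a simplex $S$. There is a constant $C$ with the following property. If $\alpha_1,\dots,\alpha_{n+1}>0$ and $\sum_i\alpha_i\delta_{u_i}=\A_1(P,\cdot)$ for a polytope $P$ with $o\in\Int P$, then $\alpha_i\le C\alpha_j$ for all $i,j$.
\end{theorem}
\begin{proof}
Such a $P$ is a dilate of $S-z$ for some $z\in\Int S$. Write $S-z=P(s)$, where $s_i=h_S(u_i)-z\cdot u_i$. It suffices to show that
$$
a_i(z)=\A_1(S-z,\{u_i\})=\frac1q\,\partial_i\Psi(P(s))
$$
lies between two positive constants for all $z\in\Int S$.

Since $q\ge1$, formula \eqref{E:cone} gives $a_i(z)\le C\int_{\partial(S-z)}|x|^{m-n}\,d\Hn$. This is bounded by \eqref{E:shell}, because $m\ge2$.

For the lower bound, let $v_\xi(s)=|P(s)\cap\xi|^{1/m}$. This is concave in $s$ by the Brunn--Minkowski inequality. Let $s'$ be obtained from $s$ by adding $1$ to $s_i$. Then
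$$
a_i(z)=m\int v_\xi(s)^{mq-1}\,\partial_iv_\xi(s)\,d\xi\ge m\int v_\xi(s)^{mq-1}\big(v_\xi(s')-v_\xi(s)\big)\,d\xi .
$$
As in Lemma \ref{L:cont}, the right side is a continuous function of $z$ on the closed simplex $S$. It is positive at every $z\in S$. Indeed, since $m\ge2$, the subspaces $\xi$ that meet the interiors of both $P(s)$ and $P(s')\setminus P(s)$ form a non-empty open set. Compactness of $S$ gives the lower bound.
\end{proof}

\section{The $L_p$ centro-section Minkowski problem ($p\le0$)}

For $p\le0$ we approximate by admissible functions. Fix $0<\gamma<\min\{1,q\}$ and put $b=-p$. For integers $k>1/\gamma$, let
\begin{align}
\varphi_k(t)&=kt^{1/k},&\psi_k(t)&=t^{1/k}&&\text{if }p=0,\label{E:phi0}\\
\varphi_k(t)&=-\frac1b\Big(t^\gamma+\frac1k\Big)^{-b/\gamma}+\frac{t^\gamma}k,&
\psi_k(t)&=t^\gamma\Big(t^\gamma+\frac1k\Big)^{-b/\gamma-1}+\frac{\gamma t^\gamma}k&&\text{if }p<0.\label{E:phineg}
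\end{align}
Each $\varphi_k$ is admissible, and $\psi_k(t)=t\varphi_k'(t)$. Moreover $1/\psi_k(t)\to t^b$ locally uniformly on $(0,\infty)$, and $1/\psi_k(t)\le C_Rt^{-\gamma}$ for $0<t\le R$, uniformly in $k$.

The following lemma reduces Theorem B to a bound on the diameter.

\begin{lemma}\label{L:limit}
Let $p\le0$, and let $\mu_k\to\mu$ weakly be probability measures. Suppose that $K_k\in\K$ and $\Lambda_k>0$ satisfy
\begin{equation}\label{E:approx}
\Psi(K_k)=1,\qquad\mu_k=\frac{\Lambda_k}{\psi_k(h_{K_k})}\,\Ab(K_k,\cdot).
\end{equation}
If $K_k$ is bounded, then a subsequence converges to some $K\in\K$, and $\mu$ is a positive multiple of $\A_p(K,\cdot)$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:cont}, we may assume that $K_k\to K\in\K$. Then $h_{K_k}^b\Ab(K_k,\cdot)$ converges weakly to the non-zero measure $\A_p(K,\cdot)/m$. Take $\gamma<\beta<\min\{1,q\}$, and split the integral
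$$
\int\Big|\frac1{\psi_k(h_{K_k})}-h_{K_k}^b\Big|\,d\Ab(K_k,\cdot)
$$
at $h_{K_k}=t$. By \eqref{E:layer2}, the part over $\{h_{K_k}\le t\}$ is at most $Ct^{\beta-\gamma}$. For fixed $t$, the other part tends to $0$. So the whole integral tends to $0$, and $\mu_k/\Lambda_k\to\A_p(K,\cdot)/m$ weakly. Comparing total masses shows that $\Lambda_k$ has a finite positive limit.
\end{proof}

For normals in general position, the diameter bound is a compactness observation of Zhu \cite{Z2}.

\begin{theorem}
Statement \textup{(iii)} of Theorem B holds.
\end{theorem}
\begin{proof}
Assume $\mu(\Sn)=1$, and let $u_1,\dots,u_N$ be the support of $\mu$. Lemma \ref{L:poly}, applied to $\varphi_k$, gives polytopes $K_k$ with these normals that satisfy \eqref{E:approx} with $\mu_k=\mu$.

Suppose that the diameters $d_k$ of $K_k$ tend to infinity along a subsequence. We may assume $K_k/d_k\to L$. Then $L$ has diameter $1$, and $\Psi(K_k/d_k)\to0$, so $L$ has empty interior. Put $s_i=h_L(u_i)$. We have $L\subset P(s)$. Every interior point of $P(s)$ lies in $K_k/d_k$ for large $k$, so $P(s)$ also has empty interior. By linear programming duality there are $\lambda_i\ge0$, not all zero, with
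$$
\sum_i\lambda_iu_i=0,\qquad\sum_i\lambda_is_i=0.
$$
Hence $x\cdot u_i=s_i$ on $P(s)$ whenever $\lambda_i>0$. By general position, these $u_i$ span $\R^n$. So $P(s)$ is a point, which is a contradiction.

Lemma \ref{L:limit} now applies. The limit $K$ is a polytope whose facet normals are among the $u_i$. Since $\A_p(K,\{u_i\})>0$, we have $h_K(u_i)>0$ for all $i$. Thus $o\in\Int K$.
\end{proof}

General measures require a version of \eqref{E:layer2} that does not deteriorate when the body becomes thin. For $K\in\K$, let $a_1\le\dots\le a_n$ be the semi-axes of its John ellipsoid, with orthonormal directions $e_1,\dots,e_n$. Then $K\subset2na_nB^n$, and
\begin{equation}\label{E:width}
w_K(u)\ge2a_i|u\cdot e_i|\quad\text{for all }i,\qquad w_K(u)\ge2a_1.
\end{equation}

\begin{lemma}\label{L:affine}
Let $q>n-1$, and let $\theta_i$ be as in \eqref{E:theta}. There are $c,C>0$ and $\gamma\in(0,1)$, depending only on $n,m$ and $q$, such that every $K\in\K$ satisfies
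\begin{equation}\label{E:size}
c\prod_{i=1}^na_i^{\theta_i}\le\Psi(K)^{1/(mq)}\le C\prod_{i=1}^na_i^{\theta_i}
\end{equation}
and
\begin{equation}\label{E:ratio}
\int\Big(\frac{w_K}{h_K}\Big)^{\gamma}\,d\Ab(K,\cdot)\le C.
\end{equation}
\end{lemma}
\begin{proof}
Use $e_1,\dots,e_n$ as coordinate vectors. Let $D=\operatorname{diag}(a_1,\dots,a_n)$ and $L=D^{-1}K$. By John's theorem, $z+B^n\subset L\subset z+nB^n$ for some $z$. Since $o\in L$, we have $|z|\le n$ and $L\subset2nB^n$.

For $\eta\in G(n,m)$, let $j(\eta)$ be the factor by which $D$ multiplies $m$-dimensional volume on $\eta$. We use the change of variables formula (see \cite{FT,GRI})
$$
\int_{G(n,m)}F(\xi)\,d\xi=(\det D)^m\int_{G(n,m)}F(D\eta)\,j(\eta)^{-n}\,d\eta .
$$
Put $a_*=a_{n-m+1}\cdots a_n$ and
$$
W(\eta)=\big(j(\eta)/a_*\big)^{q-n},\qquad M=(\det D)^ma_*^{q-n}=\prod_{i=1}^na_i^{mq\theta_i}.
$$
Then
\begin{equation}\label{E:change}
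\begin{split}
\Psi(K)&=M\int|L\cap\eta|^q\,W(\eta)\,d\eta,\\
\A(K,\omega)&=mM\int|L\cap\eta|^{q-1}\,|(D^{-1}C_K(\omega))\cap\eta|\,W(\eta)\,d\eta .
\end{split}
\end{equation}

We bound $W$ independently of $D$. Let $\pi_I(\eta)$ be the absolute values of the $m\times m$ minors of an orthonormal basis of $\eta$. The Cauchy--Binet formula gives
$$
\sum_I\pi_I^2=1,\qquad j^2=\sum_I\pi_I^2\prod_{i\in I}a_i^2.
$$
Writing $\pi_*$ for the minor with $I=\{n-m+1,\dots,n\}$, we get $\pi_*\le j/a_*\le1$. Hence
\begin{equation}\label{E:W}
\min\{1,\pi_*^{q-n}\}\le W\le\max\{1,\pi_*^{q-n}\}.
\end{equation}

The function $\pi_*^{-\ell}$ is integrable for $0<\ell<1$. To see this, let $\eta$ be the column span of an $n\times m$ standard Gaussian matrix. The absolute determinant of its last $m$ rows is $\pi_*(\eta)$ times the $m$-volume spanned by the columns, and this volume is independent of $\eta$. The determinant is also distributed as a product of independent $\chi$ variables with $1,\dots,m$ degrees of freedom. It therefore has a finite moment of order $-\ell$, and so does $\pi_*$. Since $n-q<1$, it follows that $\|W\|_{L^\kappa}\le C$ for some finite $\kappa>1$.

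Consequently $\int|L\cap\eta|^qW\,d\eta\le C$. By \eqref{E:W}, this integral is at least
$$
\int|(z+B^n)\cap\eta|^q\min\{1,\pi_*^{q-n}\}\,d\eta,
$$
which is a positive continuous function of $z\in nB^n$. This proves \eqref{E:size}.

Let $\omega_t=\{h_K\le tw_K\}$. Linear maps preserve the ratio of support function to width at corresponding normals, and $w_L\le2n$. So $D^{-1}C_K(\omega_t)\subset Z_t$, where $Z_t=C_L(\{h_L\le2nt\})$. Let $\kappa'$ be the exponent conjugate to $\kappa$. Note that $q>1$ and that the sections of $L$ have bounded volume. By \eqref{E:change}, \eqref{E:size}, H\"older's inequality, and \eqref{E:layer1} with $a=1/2$,
$$
\Ab(K,\omega_t)\le C\Big(\int|Z_t\cap\eta|\,d\eta\Big)^{1/\kappa'}\le Ct^{1/(2\kappa')}.
$$
Hence \eqref{E:ratio} holds with $\gamma=1/(4\kappa')$.
\end{proof}

From now on $q>n-1$, and $\gamma$ is the number given by Lemma \ref{L:affine}. For a probability measure $\mu$, put
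$$
\mu_k=\Big(1-\frac1k\Big)\mu+\frac1k\,\sigma.
$$
Lemma \ref{L:gen}, applied to $\mu_k$ and $\varphi_k$, gives bodies $K_k$ that satisfy \eqref{E:approx} and
\begin{equation}\label{E:energy}
\int\varphi_k(h_k)\,d\mu_k\le\varphi_k(C_0),\qquad\Lambda_k=\int\psi_k(h_k)\,d\mu_k.
\end{equation}
Here $h_k=h_{K_k}$, and $C_0$ does not depend on $k$. We write $w_k$, $a_{i,k}$ and $e_{i,k}$ for the width and the John data of $K_k$. By \eqref{E:size},
\begin{equation}\label{E:prod}
c\le\prod_{i=1}^na_{i,k}^{\theta_i}\le C.
\end{equation}

In the logarithmic case, \eqref{E:ratio} turns the energy bound into a bound for the widths. These are even functions, so the partition argument of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} can be applied to them.

\begin{theorem}
Statement \textup{(i)} of Theorem B holds.
\end{theorem}
\begin{proof}
Assume $\mu(\Sn)=1$. By \eqref{E:phi0} and \eqref{E:energy}, $\Lambda_k\le C_0^{1/k}$. From \eqref{E:approx}, Jensen's inequality and \eqref{E:ratio},
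$$
\int w_k^{1/k}\,d\mu_k=\Lambda_k\int\Big(\frac{w_k}{h_k}\Big)^{1/k}d\Ab(K_k,\cdot)\le C_0^{1/k}\,C^{1/(k\gamma)}.
$$
A second use of Jensen's inequality gives
\begin{equation}\label{E:logw}
\int\log w_k\,d\mu_k\le k\log\int w_k^{1/k}\,d\mu_k\le C.
\end{equation}

Pass to a subsequence with $e_{i,k}\to e_i$ for all $i$. For $0<\delta<1$ and $1\le j\le n-1$, let
$$
U_j=\{u\in\Sn:\ |u\cdot e_i|\le\delta\text{ for all }i>j\}.
$$
Then $U_1\subset\dots\subset U_{n-1}$. As $\delta\to0$, the set $U_j$ decreases to the unit sphere of the span of $e_1,\dots,e_j$. By the hypothesis on $\mu$, we can fix $\delta$ so that $\mu_k(U_j)\le\Theta_j-\delta$ for all $j$ and all large $k$.

For large $k$, \eqref{E:width} gives $w_k\ge\delta a_{j+1,k}$ outside $U_j$, and $w_k\ge\delta a_{1,k}$ everywhere. Therefore
$$
\log w_k\ge\log\delta+\log a_{n,k}-\sum_{j=1}^{n-1}1_{U_j}\log\frac{a_{j+1,k}}{a_{j,k}}.
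$$
Integrating and summing by parts, we obtain
\begin{align*}
\int\log w_k\,d\mu_k&\ge\log\delta+\log a_{n,k}-\sum_{j=1}^{n-1}(\Theta_j-\delta)\log\frac{a_{j+1,k}}{a_{j,k}}\\
&=\log\delta+\sum_{i=1}^n\theta_i\log a_{i,k}+\delta\log\frac{a_{n,k}}{a_{1,k}}.
\end{align*}
By \eqref{E:prod} and \eqref{E:logw}, the ratio $a_{n,k}/a_{1,k}$ is bounded. Also $a_{1,k}\le C$ by \eqref{E:prod}. So $K_k$ is bounded, and Lemma \ref{L:limit} completes the proof.
\end{proof}

It remains to treat negative $p$.

\begin{theorem}
Statement \textup{(ii)} of Theorem B holds.
\end{theorem}
\begin{proof}
Assume $\mu(\Sn)=1$. Recall that $b=-p$, and put
$$
F_k=\Big(h_k^\gamma+\frac1k\Big)^{-b/\gamma},\qquad I_k=\int F_k\,d\mu_k,\qquad B_k=\frac1k\int h_k^\gamma\,d\mu_k.
$$
By \eqref{E:phineg} and \eqref{E:energy}, $-I_k/b+B_k\le\varphi_k(C_0)$. The right side tends to $-C_0^{-b}/b<0$. So for large $k$,
\begin{equation}\label{E:I}
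I_k\ge c,\qquad B_k\le I_k/b,\qquad\Lambda_k\le I_k+\gamma B_k\le CI_k.
\end{equation}

Let $\varepsilon>0$. Where $h_k^\gamma+1/k\ge(\varepsilon w_k)^\gamma$, we have $F_k\le(\varepsilon w_k)^{-b}$. At all other points with $h_k>0$,
$$
F_k\le(\varepsilon w_k)^\gamma\Big(h_k^\gamma+\frac1k\Big)^{-b/\gamma-1}\le\varepsilon^\gamma\Big(\frac{w_k}{h_k}\Big)^\gamma\psi_k(h_k).
$$
Since $\mu_k(\{h_k=0\})=0$, it follows from \eqref{E:approx}, \eqref{E:ratio} and \eqref{E:I} that
$$
I_k\le\varepsilon^{-b}\int w_k^{-b}\,d\mu_k+C\varepsilon^\gamma I_k.
$$
Fix $\varepsilon$ with $C\varepsilon^\gamma\le1/2$. Then for large $k$,
\begin{equation}\label{E:lower}
\int w_k^{-b}\,d\mu_k\ge c.
\end{equation}

Suppose that $a_{n,k}\to\infty$ along a subsequence. By \eqref{E:width}, $w_k^{-b}\to0$ in $\sigma$-measure. By \eqref{E:width} and \eqref{E:prod},
$$
w_k(u)\ge2\prod_{i=1}^n\big(a_{i,k}|u\cdot e_{i,k}|\big)^{\theta_i}\ge c\prod_{i=1}^n|u\cdot e_{i,k}|^{\theta_i}.
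$$
For $0<\ell<b_*$, all the exponents $\ell\theta_i$ are less than $1$. So the integral $\int\prod_i|u\cdot e_{i,k}|^{-\ell\theta_i}\,d\sigma$ is finite, as one sees by passing to a Gaussian integral. It does not depend on $k$. Hence $w_k^{-b}$ is bounded in $L^\rho(\sigma)$ for every $1\le\rho<b_*/b$.

The hypothesis on $r$ says that its conjugate exponent satisfies $r'<b_*/b$. By uniform integrability, $w_k^{-b}\to0$ in $L^{r'}(\sigma)$. The densities of the $\mu_k$ are bounded in $L^r(\sigma)$, so H\"older's inequality contradicts \eqref{E:lower}. Thus $K_k$ is bounded, and Lemma \ref{L:limit} completes the proof.
\end{proof}

\end{document}
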